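\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The divisibility of even $K$-groups of quadratic fields by a small prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
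\subjclass[2020]{11R70, 11R11 (Primary); 11G30, 11M06, 11R29 (Secondary)}

\begin{abstract}
Let $p$ be an odd prime. If $p\leq 13$, we prove that for every $i\geq 1$ the order of $K_{2i}(\cO_F)$ is divisible by $p$ for infinitely many real and infinitely many imaginary quadratic fields $F$. If $p\leq 19$, we prove that for every $k\geq 2$ there are infinitely many quadratic characters $\chi$ such that $L(1-k,\chi)$ is non-zero and divisible by $p$. For larger $p$ we obtain these statements only for certain residue classes of $i$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a quadratic field with ring of integers $\cO_F$, discriminant $D_F$ and character $\chi_F$. For $i\geq 1$ the group $K_{2i}(\cO_F)$ is finite by the work of Quillen and Borel, and it is a higher analogue of the class group. We call $\chi_F(-1)$ the {\sf sign} of $F$. When the sign is $(-1)^{i+1}$, the rational number $L(-i,\chi_F)$ is non-zero and is tied to the order of $K_{2i}(\cO_F)$ by an analogue of the class number formula. For the other sign it is zero.

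\medskip
Every integer divides the class number of infinitely many quadratic fields of either sign. This is due to Nagell \cite{Nag22} in the imaginary case, and to Yamamoto \cite{Yam70} and Weinberger \cite{Wei73} in the real case. For the higher $K$-groups, Jordan, Klagsbrun, Poonen, Skinner and Zaytman \cite{JKPSZ} conjecture a distribution law for $K_{2i}(\cO_F)/p$ in the style of Cohen and Lenstra. (For numerical data on $K_2$ of imaginary quadratic fields, see \cite{BG99}.) Their conjecture predicts a positive answer to the following:

\begin{question}\label{question}
Let $p$ be an odd prime and let $i\geq 1$. Are there infinitely many quadratic fields $F$ of each sign such that $p$ divides the order of $K_{2i}(\cO_F)$?
\end{question}

For $p=3$ the answer is yes, because the average order of $K_{2i}(\cO_F)/3$ is computed in \cite{JKPSZ}. For $p\leq 5$, reflection theorems relate $K_{2i}(\cO_F)/p$ to class groups of quadratic fields; see Browkin \cite{Bro92} for $K_2$. If $(p-1)/2$ divides $i$, divisibility can be forced by the behaviour of $F$ at $p$ alone (see Proposition \ref{prop:rank}). In general one is led to eigenspaces in the class group of $F(\mu_p)$ which do not come from a quadratic field, and we know of no published answer for all $i$ at any prime $p\geq 7$.

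\medskip
In this paper we answer Question \ref{question} for all $p\leq 13$. To state the results, fix $p$ and a sign. We say that a property holds for {\sf many} quadratic fields of that sign if the following is true. Given a finite set of primes $\Sigma$ and classes $d_v\in \Q_v^\times/\Q_v^{\times 2}$ for $v\in\Sigma$, the number of quadratic fields $F$ of that sign which have the property and satisfy
\begin{equation*}
|D_F|\leq x \quad\text{and}\quad D_F\in d_v \text{ for all } v\in\Sigma
\end{equation*}
is $\gg x^{1/(2p-1)}/\log x$ as $x\to\infty$.

\begin{theorem}\label{thm:K}
Let $p\leq 13$ be an odd prime and let $i\geq 1$. Then $p$ divides the order of $K_{2i}(\cO_F)$ for many real and for many imaginary quadratic fields $F$.
\end{theorem}

In particular, each of $7$, $11$ and $13$ divides the order of the tame kernel $K_2(\cO_F)$ of infinitely many imaginary quadratic fields. For the sign at which the $L$-value is non-zero, we can treat two more primes.

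\begin{theorem}\label{thm:L}
Let $p\leq 19$ be an odd prime and let $k\geq 2$. Then for many quadratic fields $F$ of sign $(-1)^k$, the prime $p$ divides both the order of $K_{2k-2}(\cO_F)$ and the numerator of $L(1-k,\chi_F)=-B_{k,\chi_F}/k$.
\end{theorem}

Both theorems come from a statement valid for every odd prime $p$. Put $m=(p-1)/2$, and let $\cR_p\subset \Z/m\Z$ consist of the classes of the following integers:
\begin{itemize}
\item $1$, $2$ and $3$;
\item $1+(p-1)/4$, if $p\equiv 1 \pmod 4$;
\item $1\pm (p-1)/3$, if $p\equiv 1 \pmod 3$;
\item $4$ if $p=11$, and $5$ if $p=19$.
\end{itemize}
For an $\F_p[\Gal(F/\Q)]$-module $H$, let $H^-$ denote the part on which the non-trivial automorphism acts by $-1$.

\begin{theorem}\label{thm:general}
Let $p$ be an odd prime, let $i\geq 1$ and let $\epsilon=\pm1$. Suppose that one of the following holds:
\begin{enumerate}
\item $-i\in\cR_p$;
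\item $i\equiv 0\pmod m$;
\item $i+1\in\cR_p$ and $\epsilon=(-1)^{i+1}$.
\end{enumerate}
Then $(K_{2i}(\cO_F)/p)^-\neq 0$ for many quadratic fields $F$ of sign $\epsilon$.
\end{theorem}

Here is an outline of the proof. The group $(K_{2i}(\cO_F)/p)^-$ can be computed from either of two dual Selmer groups, attached to the Tate twists by $i+1$ and by $-i$ (Proposition \ref{prop:rank}). A rational subgroup of order $p$ in the Jacobian of a hyperelliptic curve produces classes in such a Selmer group at the quadratic points of the curve (Proposition \ref{prop:special}). So it is enough to find hyperelliptic Jacobians over $\Q$ which contain the appropriate Tate twists of $\Z/p\Z$. We use a quotient of the Fermat curve, two elliptic curves, and curves on which a quartic or a cubic character of conductor $p$ acts on a group $(\Z/p\Z)^2$ of divisor classes.

\medskip
The specialization step follows the method of Mestre \cite{Mes83}, as developed by Gillibert and Levin \cite{GL12} and by Bilu and Gillibert \cite{BiG18}. The curves of Sections \ref{sec:quartic} and \ref{sec:cubic} are Galois-twisted versions of Yamamoto's construction of two independent ideal classes \cite{Yam70}. For related work on class numbers of cyclic quartic fields, see Uehara \cite{Ueh86}. The torsion on the Fermat quotient was found by Greenberg \cite{Gre81}.

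\begin{remark}
We do not settle Question \ref{question} for all primes. The set $\cR_p$ has at most six elements, so Theorem \ref{thm:general} reaches a bounded number of classes of $i$ modulo $m$. For instance, it says nothing about $K_2$ of imaginary quadratic fields when $p=17$, or about $K_6$ of real quadratic fields when $p=23$.
\end{remark}

Section \ref{sec:background} translates the problem into Galois cohomology. Section \ref{sec:curves} constructs the curves. Section \ref{sec:proofs} contains the specialization argument and the proofs of the three theorems.

\section{Background}\label{sec:background}
Throughout, $p$ is an odd prime, $m=(p-1)/2$, and $\omega:G_\Q\to\F_p^\times$ is the mod $p$ cyclotomic character. For a character $\theta:G_\Q\to\F_p^\times$, let $\F_p(\theta)$ be the corresponding Galois module. We define
\begin{align*}
U(\theta)&:=\{c\in H^1(\Q,\F_p(\theta)) : c \text{ is unramified at every prime different from } p\},\\
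V(\theta)&:=\{c\in U(\theta) : c \text{ restricts to } 0 \text{ in } H^1(\Q_p,\F_p(\theta))\}.
\end{align*}
Put $o(\theta)=1$ if $\theta$ is odd and $o(\theta)=0$ if $\theta$ is even. Put $t(\theta)=1$ if $\theta$ is trivial on a decomposition group at $p$, and $t(\theta)=0$ otherwise. All dimensions are taken over $\F_p$.

Let $F$ be a quadratic field and write $\chi=\chi_F$. Since $p$ is odd, restriction gives an isomorphism
\begin{equation}\label{eq:res}
H^1(\Q,\F_p(\theta\chi))\simeq H^1(F,\F_p(\theta))^-.
\end{equation}
For the same reason, a class on the left is unramified (resp.\ trivial) at a prime if and only if its image is unramified (resp.\ trivial) at all places above that prime. In the rest of this section we assume that $\chi\neq\omega^m$, so that $\omega^j\chi$ is non-trivial for every $j$. This excludes one field.

The following formula is standard (cf.\ \cite{JKPSZ}).

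\begin{proposition}\label{prop:rank}
For $i\geq 1$, we have
\begin{equation*}
\dim\,(K_{2i}(\cO_F)/p)^-=\dim U(\omega^{i+1}\chi)-o(\omega^{i+1}\chi)=\dim V(\omega^{-i}\chi)+t(\omega^{-i}\chi).
\end{equation*}
\end{proposition}
\begin{proof}
Put $\eta=\omega^{i+1}\chi$ and $H^q=H^q_{\text{\'et}}(\cO_F[1/p],\mu_p^{\otimes(i+1)})$. By the theorem of Rost and Voevodsky, there is a natural isomorphism
\begin{equation*}
K_{2i}(\cO_F)\otimes\Z_p\simeq H^2_{\text{\'et}}(\cO_F[1/p],\Z_p(i+1))
\end{equation*}
\cite[Ch.~VI, Th.~8.2]{Wei13}. The ring $\cO_F[1/p]$ has $p$-cohomological dimension at most $2$, and so $K_{2i}(\cO_F)/p\simeq H^2$.

We have $(H^0)^-=0$ because $\eta\neq 1$, and $(H^1)^-\simeq U(\eta)$ by \eqref{eq:res}. Apply Tate's Euler characteristic formula \cite[(8.7.4)]{NSW} to $\cO_F[1/p]$ and to $\Z[1/p]$, and subtract. This gives
\begin{equation*}
\dim (H^2)^- -\dim (H^1)^-=\dim H^0(\R,\F_p(\eta))-1=-o(\eta),
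\end{equation*}
which is the first equality.

The Cartier dual of $\F_p(\eta)$ is $\F_p(\omega^{-i}\chi)$, and the Selmer group dual to $U(\eta)$ is $V(\omega^{-i}\chi)$. Neither module has non-zero invariants over $\Q$. Hence the formula of Greenberg and Wiles \cite[(8.7.9)]{NSW} reads
\begin{equation*}
\dim U(\eta)-\dim V(\omega^{-i}\chi)=\dim H^1(\Q_p,\F_p(\eta))-\dim H^0(\Q_p,\F_p(\eta))-\dim H^0(\R,\F_p(\eta)).
\end{equation*}
By local duality and the local Euler characteristic formula, the right side is
\begin{equation*}
1+t(\omega^{-i}\chi)-(1-o(\eta)).
\end{equation*}
The second equality follows.
\end{proof}

The passage to $L$-values is Herbrand's argument.

\begin{lemma}\label{lem:L}
Let $k\geq 2$ and suppose that $\chi(-1)=(-1)^k$. If $(K_{2k-2}(\cO_F)/p)^-\neq 0$, then $L(1-k,\chi)\in p\Z_p$.
\end{lemma}
\begin{proof}
We identify characters with their Teichm\"uller lifts, viewed as primitive Dirichlet characters. Put $\theta=\omega^{1-k}\chi$. It is odd and different from $\omega$. The character $\chi\omega^k$ is even and non-trivial, and its conductor is not divisible by $p^2$. So the values of its $p$-adic $L$-function at $1-k$ and at $0$ are $p$-integral and congruent modulo $p$ \cite[Th.~5.11, Cor.~5.13]{Was97}. In other words,
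\begin{equation*}
(1-\chi(p)p^{k-1})\,L(1-k,\chi)\equiv -(1-\theta^{-1}(p))\,B_{1,\theta^{-1}} \pmod p.
\end{equation*}
The first factor on the left is a unit, so it suffices to show that the right side lies in $p\Z_p$.

If $t(\theta)=1$, the right side is zero. Otherwise $V(\theta)\neq 0$ by Proposition \ref{prop:rank}. Let $L$ be the field cut out by $\theta$. Its degree is prime to $p$. Thus a non-zero class in $V(\theta)$ restricts to a non-zero, everywhere unramified, $\Gal(L/\Q)$-equivariant homomorphism $G_L\to\F_p(\theta)$. Therefore the $\theta$-part of the $p$-class group of $L$ is non-zero. As $\theta\neq\omega$, this part is annihilated by $B_{1,\theta^{-1}}\in\Z_p$ by Stickelberger's theorem \cite[Th.~6.10]{Was97}. Hence $p$ divides $B_{1,\theta^{-1}}$.
\end{proof}

\section{Tate twists in hyperelliptic Jacobians}\label{sec:curves}
Let $G\in\Q[s]$ be a polynomial of odd degree, not necessarily squarefree. We denote by $C_G$ the smooth projective model of $y^2=G(s)$, by $J_G$ its Jacobian, and by $\iota$ the involution $(s,y)\mapsto(s,-y)$. There is a unique point $W$ above $s=\infty$, and it is rational.

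\begin{definition}
A $G_\Q$-module $M$ killed by $p$ is {\sf realizable} if it embeds in $J_G(\ov\Q)$ for some $G\in\Q[s]$ of odd degree at most $2p-1$.
\end{definition}

Replacing $G$ by $dG$ twists $J_G$ by the character of $\Q(\sqrt d)$. Since $\omega^m$ is quadratic,
\begin{equation}\label{eq:twist}
M \text{ is realizable} \iff M\otimes\F_p(\omega^m) \text{ is realizable}.
\end{equation}
The goal of this section is the following:

\begin{theorem}\label{thm:realizable}
Let $e$ be an integer.
\begin{enumerate}
\item If $e\in\cR_p$, then $\F_p(\omega^{1-e})$ is realizable.
\item If $e\equiv 1\pmod m$, then $\F_p(\omega^{1-e})^{\oplus 2}$ is realizable.
\end{enumerate}
\end{theorem}

By \eqref{eq:twist}, the theorem is the union of Propositions \ref{prop:quartic}, \ref{prop:cubic}, \ref{prop:fermat} and \ref{prop:elliptic} below. (For $p=3$ we have $m=1$, and only the first of them is needed.)

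\subsection{Trivial and quartic characters}\label{sec:quartic}
\begin{proposition}\label{prop:quartic}
The trivial module $\F_p^{\oplus 2}$ is realizable. If $p\equiv 1\pmod 4$ and $\kappa=\omega^{(p-1)/4}$, then $\F_p(\kappa)\oplus\F_p(\kappa^{-1})$ is realizable.
\end{proposition}
\begin{proof}
Let $\alpha,\alpha'$ be distinct non-zero numbers which are either both rational or conjugate in a quadratic field. Define a rational function $R(s)$ of degree $p$ by
\begin{equation*}
\frac{R(s)-\alpha}{R(s)-\alpha'}=\left(\frac{s-\alpha}{s-\alpha'}\right)^p.
\end{equation*}
The relation is preserved when $\alpha$ and $\alpha'$ are exchanged, so $R\in\Q(s)$. We have $R(\infty)=\infty$, and $R$ is branched only over $\alpha$ and $\alpha'$. Hence the numerator and the denominator of $R$ have degrees $p$ and $p-1$. Let $G$ be their product. Then $C=C_G$ is the curve $w^2=R(s)$, and
\begin{equation*}
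\ov\Q(C)=\ov\Q(w)(h^{1/p}),\qquad h=\frac{w^2-\alpha}{w^2-\alpha'}.
\end{equation*}
The map $w:C\to\bP^1$ has degree $p$ and is totally ramified over $\pm\sqrt\alpha$ and $\pm\sqrt{\alpha'}$. Write $P_a$ for the point above such a value $a$, and put
\begin{equation*}
D=P_{\sqrt\alpha}-P_{-\sqrt\alpha},\qquad f=\frac{w-\sqrt\alpha}{w+\sqrt\alpha}.
\end{equation*}
Define $D'$ and $f'$ in the same way from $\sqrt{\alpha'}$. Then $\dv f=pD$ and $\dv f'=pD'$.

We claim that $D$ and $D'$ are independent in $J_G[p]$. If $aD+bD'$ is principal, then $f^af'^b$ is a $p$-th power in $\ov\Q(C)$. By Kummer theory, it is $h^c$ times a $p$-th power in $\ov\Q(w)$ for some $c$. The orders at $\sqrt\alpha$ and at $-\sqrt\alpha$ give $a\equiv c\equiv -a\pmod p$, so $p$ divides $a$. Likewise $p$ divides $b$, and the claim follows.

For $(\alpha,\alpha')=(1,4)$ both divisors are rational, which proves the first assertion. For the second, let $L$ be the cyclic quartic field cut out by $\kappa$, and let $\sigma$ generate $\Gal(L/\Q)$. Write $L=L_0(\sqrt\alpha)$, where $L_0$ is the quadratic subfield and $\alpha\in L_0$. Since $L$ is not biquadratic, $\alpha\notin\Q$. Put $\alpha'=\sigma\alpha$ and $\sqrt{\alpha'}=\sigma\sqrt\alpha$. Then $G_\Q$ acts on the span of $D$ and $D'$ through $\Gal(L/\Q)$, with $\sigma D=D'$ and $\sigma D'=-D$. The eigenvalues of $\sigma$ are the two primitive fourth roots of unity in $\F_p$, namely $\kappa(\sigma)^{\pm1}$.
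\end{proof}

\subsection{Cubic characters}\label{sec:cubic}
\begin{proposition}\label{prop:cubic}
If $p\equiv 1\pmod 3$ and $\kappa=\omega^{(p-1)/3}$, then $\F_p(\kappa)\oplus\F_p(\kappa^{-1})$ is realizable.
\end{proposition}
\begin{proof}
Let $L$ be the cyclic cubic field cut out by $\kappa$, and let $\sigma$ generate $\Gal(L/\Q)$. For $z\in L$ write $z_j=\sigma^jz$, with $j\in\Z/3\Z$. Fix a non-zero $\beta\in L$ of trace zero. Choose $\gamma\in L$ such that the $\gamma_j$ are distinct and
\begin{equation}\label{eq:generic}
\textstyle\sum_j\beta_j\gamma_j\neq 0,\qquad \beta_2^2(\gamma_1-\gamma_2)^p\neq\beta_3^2(\gamma_1-\gamma_3)^p.
\end{equation}
This is possible because the triples $(\gamma_1,\gamma_2,\gamma_3)$ are Zariski dense in affine $3$-space. Put
\begin{equation*}
X_j=\beta_j^2(s-\gamma_j)^p,\qquad G=X_1^2+X_2^2+X_3^2-2X_1X_2-2X_2X_3-2X_3X_1\in\Q[s].
\end{equation*}
We proceed in four steps.

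\medskip
\emph{Step 1: the degree of $G$.} Since $\beta_1+\beta_2+\beta_3=0$, the quadratic form defining $G$ vanishes at $(\beta_1^2,\beta_2^2,\beta_3^2)$. Its $j$-th partial derivative at this point is $4\beta_{j+1}\beta_{j+2}$. So the coefficient of $s^{2p}$ in $G$ is zero, and that of $s^{2p-1}$ is
\begin{equation*}
\textstyle -4p\,\beta_1\beta_2\beta_3\sum_j\beta_j\gamma_j\neq 0.
\end{equation*}
Thus $G$ has degree $2p-1$. Let $C=C_G$.

\medskip
\emph{Step 2: three points with torsion differences.} Put $y_j=X_{j+1}(\gamma_j)-X_{j+2}(\gamma_j)$. These numbers are conjugate, and they are non-zero by \eqref{eq:generic}. We have $G(\gamma_j)=y_j^2$. So $P_j=(\gamma_j,y_j)$ is a point of $C(L)$ at which $s$ is unramified, and $\sigma P_j=P_{j+1}$. Consider
\begin{equation*}
u=\frac{X_3+X_1-X_2+y}{2X_3},\qquad \bar u=u\circ\iota.
\end{equation*}
The identities $G=(X_3+X_1-X_2)^2-4X_1X_3=(X_3+X_2-X_1)^2-4X_2X_3$ give
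\begin{equation*}
u\bar u=X_1/X_3,\qquad (1-u)(1-\bar u)=X_2/X_3.
\end{equation*}
We compute the divisor of $u$ from the first of these formulas.
\begin{itemize}
\item Away from $s=\gamma_1,\gamma_3,\infty$, both $u$ and $\bar u$ are regular and their product is a unit. So $u$ is a unit.
\item At $W$, the functions $u$ and $\bar u$ have the same order and their product is a unit. So $u$ is a unit.
\item At $P_1$, the function $\bar u$ takes the value $-y_1/X_3(\gamma_1)\neq 0$. So $u$ has a zero of order $p$ at $P_1$ and is a unit at $\iota P_1$.
\item At $P_3$, the numerator of $u$ takes the value $2y_3\neq 0$. So $u$ has a pole of order $p$ at $P_3$ and is a unit at $\iota P_3$.
\end{itemize}
The same reasoning applies to $1-u$, because $1-\bar u$ takes the value $y_2/X_3(\gamma_2)\neq 0$ at $P_2$. Therefore
\begin{equation*}
\dv u=p(P_1-P_3),\qquad \dv(1-u)=p(P_2-P_3).
\end{equation*}

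\medskip
\emph{Step 3: independence.} The map $u:C\to\bP^1$ has degree $p$ and is totally ramified at $P_1$, $P_2$ and $P_3$. By the Riemann--Hurwitz formula, the genus of $C$ is at least $(p-1)/2\geq 3$. In particular, $\iota$ commutes with every automorphism of $C$ over $\ov\Q$.

Suppose that $a(P_1-P_3)+b(P_2-P_3)$ is principal, with $a$ and $b$ not both divisible by $p$. Then $u^a(1-u)^b$ is a $p$-th power in $\ov\Q(C)$ but not in $\ov\Q(u)$. Hence $u$ is a cyclic covering of degree $p$. A generator $\tau$ of its Galois group fixes each $P_j$. It induces an automorphism of the $s$-line which fixes the three distinct points $\gamma_j$, and this automorphism must be the identity. So $\tau\in\{1,\iota\}$, which is impossible as $\tau$ has order $p$. Thus the differences of the $P_j$ span a two-dimensional subspace $M$ of $J_G[p]$.

\medskip
\emph{Step 4: the Galois action.} By Steps 2 and 3, $M$ is isomorphic to the augmentation ideal of $\F_p[\Gal(L/\Q)]$. This ideal is $\F_p(\kappa)\oplus\F_p(\kappa^{-1})$.
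\end{proof}

\subsection{The Fermat quotient}
\begin{proposition}\label{prop:fermat}
If $p\geq 5$, then $\F_p\oplus\F_p(\omega^{-1})\oplus\F_p(\omega^{-2})$ is realizable.
\end{proposition}
\begin{proof}
Take $G=1-4s^p$ and $J=J_G$. With $y=1-2v$, the curve becomes the Fermat quotient $s^p=v(1-v)$. Let $\zeta$ be a primitive $p$-th root of unity. The automorphism $(s,y)\mapsto(\zeta s,y)$ defines an action of $\Z[\zeta]$ on $J$, for which the $p$-adic Tate module is free of rank one over $\Z_p[\zeta]$. Put $\pi=1-\zeta$. By a theorem of Greenberg \cite[Th.~1]{Gre81}, all points of $J[\pi^3]$ are rational over $\Q(\zeta)$. So $J[\pi^3]$ is a three-dimensional representation of $\Gal(\Q(\zeta)/\Q)$ over $\F_p$. It is semisimple, since this group has order prime to $p$.

The group $J[\pi]$ has order $p$ and contains the non-zero rational class $(0,1)-W$. Hence $G_\Q$ acts trivially on it. Let $0\leq j\leq 2$, let $P\in J[\pi^{j+1}]$ and let $\sigma\in G_\Q$. As $1-\zeta^{\omega(\sigma)}\equiv\omega(\sigma)\pi \pmod{\pi^2}$, we get
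\begin{equation*}
\pi^jP=\sigma(\pi^jP)=\omega(\sigma)^j\,\pi^j(\sigma P).
\end{equation*}
Therefore $J[\pi^{j+1}]/J[\pi^j]\simeq\F_p(\omega^{-j})$, and the result follows.
\end{proof}

\subsection{Two elliptic curves}
\begin{proposition}\label{prop:elliptic}
The modules $\F_{11}(\omega^{-3})$ and $\F_{19}(\omega^{-4})$ are realizable.
\end{proposition}
\begin{proof}
Consider the elliptic curves
\begin{equation*}
E_{11}:\ y^2+xy=x^3+x^2-2x-7,\qquad E_{19}:\ y^2+y=x^3-38x+90.
\end{equation*}
Their discriminants are $-11^4$ and $-19^3$, and their $j$-invariants are $-11^2$ and $-96^3$. Each $E_p$ has a rational isogeny of degree $p$; see the tables of \cite{Cre97} for the conductors $121$ and $361$. The character of its kernel is unramified outside $p$, so it equals $\omega^a$ for some $a$. The kernel of the dual isogeny has character $\omega^{1-a}$. Thus both $\F_p(\omega^a)$ and $\F_p(\omega^{1-a})$ are realizable, and
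\begin{equation*}
2^a+2^{1-a}\equiv 3-\#E_p(\F_2)\pmod p.
\end{equation*}
Note that $2$ is a primitive root modulo $11$ and modulo $19$.

For $p=11$ we have $\#E_{11}(\F_2)=2$. The roots of $z^2-z+2$ in $\F_{11}$ are $5=2^4$ and $7=2^7$. So one of the two characters is $\omega^7=\omega^{-3}$.

For $p=19$ we have $\#E_{19}(\F_2)=3$. Hence $2^{2a}\equiv -2\equiv 2^{10}\pmod{19}$, that is, $a\equiv -4\pmod 9$. We conclude by \eqref{eq:twist}.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Specialization}
We use two results on fibres of a map $\phi:Y\to\bP^1$ of degree at least $2$, where $Y$ is a geometrically irreducible curve and everything is defined over $\Q$.
\begin{itemize}
\item The fibre $\phi^{-1}(n)$ is a single closed point of degree $\deg\phi$ for all but $O(N^{1/2})$ positive integers $n\leq N$. This is Hilbert's irreducibility theorem \cite[\S 9.7]{Ser97}.
\item For any choice of points $P_n\in\phi^{-1}(n)$, there are $\gg N/\log N$ distinct fields among $\Q(P_1),\dots,\Q(P_N)$. This is a theorem of Dvornicich and Zannier \cite{DZ94}; see also \cite{BiG18}.
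\end{itemize}

\begin{proposition}\label{prop:special}
Let $e$ be an integer and let $r\geq 1$. Suppose that $\F_p(\omega^{1-e})^{\oplus r}$ is realizable. Then
\begin{equation*}
\dim V(\omega^e\chi_F)\geq r
\end{equation*}
for many quadratic fields $F$ of each sign.
\end{proposition}
\begin{proof}
Let $M\simeq\F_p(\omega^{1-e})^{\oplus r}$ be a submodule of $J=J_G$, and let $C=C_G$. Dualizing $J\to J/M$ and using the principal polarization of $J$, we obtain an isogeny
\begin{equation*}
\varphi:A\to J\quad\text{with kernel}\quad \Hom(M,\mu_p)\simeq\F_p(\omega^e)^{\oplus r}.
\end{equation*}
Multiplication by $p$ on $J$ factors through $\varphi$. For an extension $K$ of $\Q$, let
\begin{equation*}
\delta:J(K)\to H^1(K,\F_p(\omega^e))^{\oplus r}
\end{equation*}
be the connecting homomorphism of $\varphi$. It vanishes on $pJ(K)$.

Fix a sign $\epsilon$, a finite set of primes $\Sigma$, and classes $d_v$ for $v\in\Sigma$. After enlarging $\Sigma$ and choosing the new $d_v$ arbitrarily, we may assume that $\Sigma$ contains $p$ and all primes of bad reduction of $J$. For a number $z$ with $G(z)\neq 0$, put
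\begin{equation*}
P_z=(z,\sqrt{G(z)}),\qquad Q_z=[P_z-W]\in J.
\end{equation*}

\medskip
\emph{Step 1: the choice of $z$.} Let $v\in\Sigma$. Since $G$ has odd degree, for $z\in\Q_v$ of large absolute value the square class of $G(z)$ is that of $z$ times the leading coefficient of $G$. Moreover $Q_z$ tends to $0$ as $z\to\infty$, and $pJ(K_v)$ is open in $J(K_v)$, where $K_v=\Q_v(\sqrt{d_v})$. So there is a non-empty open set $\Omega_v\subset\Q_v$ such that
\begin{equation}\label{eq:local}
G(z)\in d_v\quad\text{and}\quad Q_z\in pJ(K_v)\qquad\text{for all } z\in\Omega_v.
\end{equation}
By weak approximation, there is a rational number $z_0$ lying in every $\Omega_v$. Choose a non-zero integer $b$ with $z_0+b\Z\subset\Omega_v$ for all $v\in\Sigma$. We fix the sign of $b$ so that $G(z_0+bn)$ has sign $\epsilon$ for all large $n$. From now on $z=z_0+bn$ with $n$ a large positive integer such that $G(z)$ is not a square, and $F=\Q(\sqrt{G(z)})$. The field $F$ has sign $\epsilon$ and satisfies the local conditions at $\Sigma$.

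\medskip
\emph{Step 2: the classes.} Write $\delta(Q_z)=(c_1,\dots,c_r)$ with $c_j\in H^1(F,\F_p(\omega^e))$. The conjugate of $P_z$ over $\Q$ is $\iota P_z$, and $P_z+\iota P_z-2W$ is principal. So the conjugate of $Q_z$ is $-Q_z$, and each $c_j$ lies in the minus part. At a finite place not above $\Sigma$, the residue characteristic is not $p$ and $J$ has good reduction, so $c_j$ is unramified. At a place above $\Sigma$, the class $c_j$ is trivial by \eqref{eq:local}. Hence, under \eqref{eq:res},
\begin{equation*}
c_1,\dots,c_r\in V(\omega^e\chi_F).
\end{equation*}

\medskip
\emph{Step 3: independence.} Let $\lambda=(\lambda_j)\in\F_p^r$ be non-zero. It defines a Galois-equivariant surjection $\ker\varphi\to\F_p(\omega^e)$, and hence an isogeny $A/\ker\lambda\to J$ of degree $p$ over $\Q$. Let $Y_\lambda\to C$ be the pullback of this isogeny under $P\mapsto[P-W]$. That map induces a surjection of geometric fundamental groups, so $Y_\lambda$ is geometrically irreducible.

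If $\sum_j\lambda_jc_j=0$, then $Y_\lambda$ has an $F$-rational point above $P_z$. In that case the fibre over $z$ of the map $Y_\lambda\to C\to\bP^1$, which has degree $2p$, contains a point of degree at most $2$. There are finitely many $\lambda$. So by Hilbert's theorem, for all but $O(N^{1/2})$ integers $n\leq N$ the number $G(z)$ is not a square and the classes $c_j$ are linearly independent.

\medskip
\emph{Step 4: counting.} By the theorem of Dvornicich and Zannier, the integers $n\leq N$ give $\gg N/\log N$ distinct fields. This remains true after discarding $O(N^{1/2})$ values of $n$. Each of these fields satisfies $|D_F|\ll N^{\deg G}\leq N^{2p-1}$. Taking $N$ to be a small constant multiple of $x^{1/(2p-1)}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
We discard the field with $\chi_F=\omega^m$, so that Proposition \ref{prop:rank} applies. In each case we combine Theorem \ref{thm:realizable} with Proposition \ref{prop:special}.

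\medskip
{\bf Case 1: $-i\in\cR_p$.} Take $e=-i$ and $r=1$. Then $V(\omega^{-i}\chi_F)\neq 0$ for many $F$ of sign $\epsilon$, and we use the second formula of Proposition \ref{prop:rank}.

\medskip
{\bf Case 2: $i\equiv 0\pmod m$.} Take $e=i+1$ and $r=2$. Then $\dim U(\omega^{i+1}\chi_F)\geq 2$ for many $F$ of sign $\epsilon$, and we use the first formula.

\medskip
{\bf Case 3: $i+1\in\cR_p$ and $\epsilon=(-1)^{i+1}$.} Take $e=i+1$ and $r=1$. Then $U(\omega^{i+1}\chi_F)\neq 0$ for many $F$ of sign $\epsilon$. The character $\omega^{i+1}\chi_F$ is even, so the first formula again gives the result. \qed

\subsection{Proof of Theorem \ref{thm:K}}
For $p\leq 19$ the sets $\cR_p$ are as follows:
\begin{equation*}
\begin{array}{c|c|l}
p & m & \cR_p\\ \hline
3,\ 5,\ 7 & 1,\ 2,\ 3 & \Z/m\Z\\
11 & 5 & \{1,2,3,4\}\\
13 & 6 & \{1,2,3,4,5\}\\
17 & 8 & \{1,2,3,5\}\\
19 & 9 & \{1,2,3,4,5,7\}
\end{array}
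\end{equation*}
If $p\leq 13$, then $\cR_p$ contains every non-zero class modulo $m$. So every $i\geq 1$ satisfies condition (1) or condition (2) of Theorem \ref{thm:general}, whatever the sign. \qed

\subsection{Proof of Theorem \ref{thm:L}}
We claim that $k\in\cR_p$ or $1-k\in\cR_p$. For $p\leq 13$ this is clear from the table. For $p=17$, the classes outside $\cR_p$ are $k=0,4,6,7$, and they give $1-k=1,5,3,2$. For $p=19$ they are $k=0,6,8$, and they give $1-k=1,4,2$. This proves the claim.

Thus $i=k-1$ and $\epsilon=(-1)^k$ satisfy condition (3) or condition (1) of Theorem \ref{thm:general}. Therefore $(K_{2k-2}(\cO_F)/p)^-\neq 0$ for many quadratic fields $F$ of sign $(-1)^k$. For all of them with $\chi_F\neq\omega^m$, Lemma \ref{lem:L} shows that $p$ divides the numerator of $L(1-k,\chi_F)$. \qed

\begin{thebibliography}{99}

\bibitem{BiG18} Y.~Bilu and J.~Gillibert, \emph{Chevalley--Weil theorem and subgroups of class groups}, Israel J. Math. \textbf{226} (2018), 927--956.

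\bibitem{Bro92} J.~Browkin, \emph{On the $p$-rank of the tame kernel of algebraic number fields}, J. Reine Angew. Math. \textbf{432} (1992), 135--149.

\bibitem{BG99} J.~Browkin and H.~Gangl, \emph{Tame and wild kernels of quadratic imaginary number fields}, Math. Comp. \textbf{68} (1999), 291--305.

\bibitem{Cre97} J.~E.~Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DZ94} R.~Dvornicich and U.~Zannier, \emph{Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 421--443.

\bibitem{GL12} J.~Gillibert and A.~Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

\bibitem{Gre81} R.~Greenberg, \emph{On the Jacobian variety of some algebraic curves}, Compositio Math. \textbf{42} (1981), 345--359.

\bibitem{JKPSZ} B.~W.~Jordan, Z.~Klagsbrun, B.~Poonen, C.~Skinner and Y.~Zaytman, \emph{Statistics of $K$-groups modulo $p$ for the ring of integers of a varying quadratic number field}, Tunis. J. Math. \textbf{2} (2020), 287--307.

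\bibitem{Mes83} J.-F.~Mestre, \emph{Courbes elliptiques et groupes de classes d'id\'eaux de certains corps quadratiques}, J. Reine Angew. Math. \textbf{343} (1983), 23--35.

\bibitem{Nag22} T.~Nagell, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 140--150.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Ser97} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{Ueh86} T.~Uehara, \emph{On class numbers of cyclic quartic fields}, Pacific J. Math. \textbf{122} (1986), 251--255.

\bibitem{Was97} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Wei13} C.~A.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics \textbf{145}, Amer. Math. Soc., 2013.

\bibitem{Wei73} P.~J.~Weinberger, \emph{Real quadratic fields with class numbers divisible by $n$}, J. Number Theory \textbf{5} (1973), 237--241.

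\bibitem{Yam70} Y.~Yamamoto, \emph{On unramified Galois extensions of quadratic number fields}, Osaka J. Math. \textbf{7} (1970), 57--76.

\end{thebibliography}

\end{document}
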